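\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Rich Affine Mappings of Planar Point Sets.\\
       A Short Proof of a Theorem of Elekes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Elekes proved that if $O(\sqrt N)$ lines separate $N$ points of the plane
from one another, then only $O(N)$ affine mappings send a fixed proportion
of the set into the set. We give a short proof which uses no outside
theorem. The new step is to sort the separating lines by slope. It replaces
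both the zone estimate and the hypergraph pruning of the original argument.
\end{abstract}

\section{Introduction}

\subsection{History: the ``Budapester Programm'' of Elekes}

How many transformations from a given group can carry a large part of a
finite point set back into the set? Elekes \cite{EleII} collected questions
of this kind under the name ``Das Budapester Programm''. For the affine
group of the plane the answer depends on how far the set is from being
collinear, and he measured this as follows.

\begin{defn}[\cite{EleI,EleII}]
A finite set $H$ of lines \emph{cuts $\P\subset\R^2$ into singletons} if
the points of $\P$ lie in distinct open cells determined by $H$. If this
can be done with $|H|\le C\sqrt{|\P|}$, we call $\P$
\emph{proper 2--dimensional up to $C$}.
\end{defn}

His main theorem says that such a set of $N$ points admits only $O(N)$
affine mappings $\phi$ with $|\phi(\P)\cap\P|\ge cN$. Our aim is to derive
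it from two elementary counting arguments.

\subsection{More history: related bounds}

On the real line the analogous bound follows from the Szemer\'edi--Trotter
theorem \cite{EleLin}. Solymosi and Tardos \cite{SoTar} treated complex
linear and M\"obius transformations. The case of rigid motions is at the
heart of the work on distinct distances by Elekes and Sharir \cite{ElSh}
and by Guth and Katz \cite{GK}. Solymosi and Tao
\cite[Corollary~2.11]{SoTao} bounded the number of rich affine mappings of
$\R^d$, but they assume the mappings to be pairwise independent and lose a
factor $N^\varepsilon$. Murphy \cite{Mur} discusses Elekes's theorem in the
setting of general group actions. The only earlier proof of the theorem that
we know of is the original one.

\section{The affine result and the plan of its proof}

\subsection{The statement}

The following is Theorem~2.3 of \cite{EleII}, with an explicit constant.

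\begin{thm}[Main Theorem]\label{MainThm}
Let $\P\subset\R^2$ be a set of $N$ points, proper 2--dimensional up to
$C$, and let $0<c<1$. Put $m=\lceil 40C^2/c\rceil$ and
$C^*=2^{33}m^{12}/c$. If $N>(C+1)^2/c^2$, then
\[
\#\{\phi:\R^2\to\R^2 \text{ affine}\;;\;|\phi(\P)\cap\P|\ge cN\}
\ \le\ C^*N.
\]
The same bound holds for every $N$ if we count only those $\phi$ for which
$\phi(\P)\cap\P$ is not collinear.
\end{thm}

The proviso about small $N$ is tacit in \cite{EleII}. It cannot be avoided
and it loses nothing, as Section~\ref{FineSect} explains.

\subsection{What is old and what is new}

We keep Elekes's strategy. Call a triangle small if few of the separating
lines cross it. One looks for a family of $O(N)$ small triangles such that
each mapping to be counted sends $\Omega(N)$ members of the family to
members of the family. As a triangle and its image determine the mapping,
there are $O(N^2/N)$ mappings. (In \cite{EleI}, Elekes attributes this
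style of counting to Solymosi.)

The main work is to show that the family is not too large. For this,
\cite{EleII} imports a bound on the average size of a neighborhood in an
arrangement \cite[Corollary~3.3]{EleI}, which in turn rests on
Matou\v{s}ek's extension of the zone theorem to $\le\rho$--zones. The
five-step ``Average--Forcing Lemma'' then prunes the points and the mappings
together. We replace this whole chain by Lemma~\ref{ThinLem}, which deletes
a few points once, without looking at the mappings. It rests on the
observation that a crossing of a descending and an ascending line is
determined by the numbers of descending and of ascending lines below it.
In dual form this fact is familiar from ham-sandwich cuts of separated sets
\cite{Meg,SZ}, and the idea of using such counts as coordinates comes from
de Bruijn's multigrids \cite{dB}. Its use here appears to be new.

It remains to find many small triangles. Lemma~\ref{TriLem} is a variant of
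Elekes's triangle selection lemma and, like his, uses a two-step walk due
to Welzl \cite{Wel}. We apply the pigeonhole principle directly to the
endpoints of the walks, so Euler's relation and the count of empty cells
are no longer needed.

\section{Two fine points}\label{FineSect}

Neither example below is used in the proof.

\begin{exa}[Small sets]
If some line contains at least $cN$ points of $\P$, then the infinitely many
affine bijections which fix that line pointwise all satisfy
$|\phi(\P)\cap\P|\ge cN$. This happens for the four vertices of a square,
with $C=1$ and $c=1/2$. If there is no such line, then no intersection
$\phi(\P)\cap\P$ of size at least $cN$ is collinear. Hence
Theorem~\ref{MainThm} bounds the unrestricted count by $C^*N$ in every case
in which that count is finite.
\end{exa}

\begin{exa}[The order of magnitude]
The $t\times t$ integer grid, with $N=t^2$, is proper 2--dimensional up
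to~$2$. A translation by an integer vector with both coordinates in
$[0,(1-\sqrt c)t]$ keeps at least $cN$ points in the grid, and there are at
least $(1-\sqrt c)^2N$ such vectors. So the linear bound is sharp.
\end{exa}

\section{Two lemmata and the main proof}

\subsection{Distances in an arrangement}

For points $p,q$ on no line of $H$, let $\dist_H(p,q)$ be the number of
lines of $H$ which separate $p$ from $q$. We need two simple facts.
\begin{enumerate}
\item[(A)]
A small enough perturbation of the lines changes no distance within a
given finite point set. So in proving either lemma we may assume
\emph{general position}: no line is vertical, no two are parallel and no
three are concurrent. The crossings of the lines are called
\emph{vertices}. If there are at least two lines, then every cell has a
vertex, and every vertex belongs to four cells.
\item[(B)]
If $t$ collinear points lie in distinct cells, then the two extreme ones
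are at distance at least $t-1$. Indeed, each of the $t-1$ gaps is crossed
by a line of $H$, and no line crosses two gaps.
\end{enumerate}

\subsection{The thinning lemma}

\begin{lem}[Thinning Lemma]\label{ThinLem}
Let a set $H$ of $n\ge2$ lines cut $\P$ into singletons, and let $m$ be a
positive integer. By deleting at most $2n^2/m$ points of $\P$ we can obtain
a set $\P'$ such that, for every $p\in\P'$ and every positive integer
$\rho$,
\[
\#\{q\in\P'\;;\;\dist_H(p,q)<\rho\}\ \le\ 16m\rho^2.
\]
\end{lem}

\begin{proof}
\textbf{Step 1: the deletion.}
Choose at most $m$ real \emph{thresholds}, none of them the slope of a line
of $H$, which split the lines by slope into classes of size at most
$\lceil n/m\rceil$. For a threshold $s$, call a vertex \emph{$s$--mixed} if
$s$ lies between the slopes of its two lines. A vertex which is mixed for no
threshold has both lines in one class, so there are at most
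$n(\lceil n/m\rceil-1)/2\le n^2/(2m)$ such vertices.

Assign to each $q\in\P$ a vertex $v(q)$ of its cell, and delete $q$ if
$v(q)$ is mixed for no threshold. Each vertex is assigned to at most four
points, so at most $2n^2/m$ points are deleted.

\smallskip\noindent
\textbf{Step 2: coordinates.}
Fix a threshold $s$. For a point $z$, let $a(z)$ and $b(z)$ count the lines
of $H$ which pass strictly below $z$ and have slope less than $s$ and greater
than $s$, respectively. We claim that \emph{an $s$--mixed vertex $v$ is
determined by the pair $(a(v),b(v))$.}

After the shear $(x,y)\mapsto(x,y-sx)$ we may assume $s=0$. Then $a$ counts
descending lines, $b$ counts ascending lines, and one line of each kind
passes through each $s$--mixed vertex. Let $u\ne v$ be two such vertices,
named so that $u$ is not to the right of $v$. If $v$ is at least as high as
$u$, then every descending line through or below $u$ passes strictly below
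$v$, so $a(v)>a(u)$. If $v$ is lower than $u$, then every ascending line
through or below $v$ passes strictly below $u$, so $b(u)>b(v)$. This proves
the claim.

\smallskip\noindent
\textbf{Step 3: the count.}
Suppose that $\dist_H(p,q)<\rho$ and that $v(q)$ is $s$--mixed. Then
$|a(q)-a(p)|\le\rho-1$. Moreover, $a(v(q))$ equals $a(q)$ or $a(q)-1$,
because $q$ and $v(q)$ are on the same side of every line of $H$ that misses
$v(q)$. Thus, given $p$ and $s$, there are at most $2\rho$ possible values
of $a(v(q))$, and likewise of $b(v(q))$. By Step~2 this leaves at most
$4\rho^2$ possibilities for $v(q)$, hence at most $16\rho^2$ for $q$.
Summing over the thresholds completes the proof.
\end{proof}

\subsection{The triangle lemma}

A \emph{triangle} will mean an ordered triple of non-collinear points, its
\emph{corners}.

\begin{lem}[Triangle Lemma]\label{TriLem}
Let $m$ be a positive integer and let a set $L$ of more than $m$ lines cut
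$\Q$ into singletons. Then all but at most $4|L|^2/m$ points of $\Q$ belong
to a triangle in $\Q$ whose corners have pairwise distances $\dist_L<4m$.
\end{lem}

\begin{proof}
Let $B$ be the set of exceptional points. Through each $p\in B$ draw an
auxiliary line which meets the lines of $L$ in $|L|$ distinct points. Walk
along it from $p$ to any of the $m$ nearest of these points, lying on
$g\in L$, say. Then walk along $g$ to any of the $m$ vertices on $g$ nearest
to the turning point, say $g\cap h$. (Ties are broken arbitrarily.) In this
way $p$ \emph{reaches} $m^2$ different ordered pairs $(g,h)$. Each walk
meets at most $2m$ lines of $L$, including $g$ and $h$.

Two points which reach the same pair are joined by a path meeting at most
$4m-2$ lines of $L$, so their distance is less than $4m$. By the definition
of $B$, the points of $B$ which reach a given pair must therefore be
collinear, and by (B) there are at most $4m$ of them. Hence
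$|B|\cdot m^2\le|L|^2\cdot4m$.
\end{proof}

\subsection{Proof of the Main Theorem~\ref{MainThm}}

Let a set $H$ of $n\le C\sqrt N$ lines cut $\P$ into singletons. By (B), a
collinear subset of $\P$ has at most $n+1\le(C+1)\sqrt N$ points, which is
less than $cN$ if $N>(C+1)^2/c^2$. So it suffices to prove the second
assertion.

Let $\Phi$ be the set of affine mappings $\phi$ for which $\phi(\P)\cap\P$
is not collinear and has at least $cN$ points. Each $\phi\in\Phi$ is
bijective and sends some triangle in $\P$ to a triangle in $\P$. Since a
triangle and its image determine an affine mapping, $|\Phi|\le N^6$. If
$n\le m$, then there are at most $1+m(m+1)/2\le2m^2$ cells, so $N\le2m^2$
and $|\Phi|\le(2m^2)^5N\le C^*N$. From now on let $n>m$.

Take $\P'$ from Lemma~\ref{ThinLem}, and call a triangle in $\P'$
\emph{small} if its corners have pairwise distances $\dist_H<4m$.

\begin{enumerate}
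\item[(a)]
\emph{There are at most $K^2N$ small triangles, where $K=256m^3$.}
Indeed, once the first corner is chosen, Lemma~\ref{ThinLem} with $\rho=4m$
leaves at most $K$ choices for each of the other two.

\item[(b)]
\emph{Every $\phi\in\Phi$ sends at least $cN/2$ small triangles to small
triangles.} To see this, put
\[
\Q=\P'\cap\phi^{-1}(\P'),\qquad L=H\cup\phi^{-1}(H).
\]
Each deleted point removes at most two points from $\P\cap\phi^{-1}(\P)$,
so $|\Q|\ge cN-4n^2/m$. The lines of $L$ miss $\Q$ and cut it into
singletons, and $m<|L|\le2n$. For $p,q\in\Q$, both $\dist_H(p,q)$ and
$\dist_H(\phi(p),\phi(q))$ are at most $\dist_L(p,q)$. So the triangles
given by Lemma~\ref{TriLem} are small and have small images. The number of
points which occur as the first corner of such a triangle is at least
\[
cN-\frac{4n^2}{m}-\frac{4(2n)^2}{m}
\ \ge\ cN-\frac{20C^2N}{m}\ \ge\ \frac{cN}{2}.
\]
\end{enumerate}

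An ordered pair of small triangles has the form $(T,\phi(T))$ for at most
one $\phi\in\Phi$. Thus (a) and (b) give $|\Phi|\cdot cN/2\le(K^2N)^2$,
that is,
\[
|\Phi|\ \le\ \frac{2K^4}{c}\,N\ =\ C^*N. \tag*{$\square$}
\]

\begin{thebibliography}{Ele11b}

\bibitem[dB81]{dB}
N.~G. de Bruijn.
\newblock Algebraic theory of Penrose's non-periodic tilings of the plane
I, II.
\newblock {\em Indagationes Mathematicae}, 43:39--66, 1981.

\bibitem[Ele97]{EleLin}
Gy\"orgy Elekes.
\newblock On linear combinatorics I.
\newblock {\em Combinatorica}, 17(4):447--458, 1997.

\bibitem[Ele11a]{EleI}
Gy\"orgy Elekes.
\newblock On the dimension of finite point sets I. An improved incidence
bound for proper 3D sets.
\newblock arXiv:1109.0634, 2011.

\bibitem[Ele11b]{EleII}
Gy\"orgy Elekes.
\newblock On the dimension of finite point sets II. ``Das Budapester
Programm''.
\newblock arXiv:1109.0636, 2011.

\bibitem[ES11]{ElSh}
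Gy\"orgy Elekes and Micha Sharir.
\newblock Incidences in three dimensions and distinct distances in the
plane.
\newblock {\em Combinatorics, Probability and Computing}, 20:571--608, 2011.

\bibitem[GK15]{GK}
Larry Guth and Nets Hawk Katz.
\newblock On the Erd\H{o}s distinct distances problem in the plane.
\newblock {\em Annals of Mathematics}, 181:155--190, 2015.

\bibitem[Meg85]{Meg}
Nimrod Megiddo.
\newblock Partitioning with two lines in the plane.
\newblock {\em Journal of Algorithms}, 6:430--433, 1985.

\bibitem[Mur19]{Mur}
Brendan Murphy.
\newblock Group action combinatorics.
\newblock arXiv:1907.13569, 2019.

\bibitem[ST07]{SoTar}
J\'ozsef Solymosi and G\'abor Tardos.
\newblock On the number of $k$-rich transformations.
\newblock In {\em Proc.\ 23rd Annual Symposium on Computational Geometry},
pages 227--231, 2007.

\bibitem[ST12]{SoTao}
J\'ozsef Solymosi and Terence Tao.
\newblock An incidence theorem in higher dimensions.
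\newblock {\em Discrete \& Computational Geometry}, 48:255--280, 2012.
arXiv:1103.2926.

\bibitem[SZ08]{SZ}
William Steiger and Jihui Zhao.
\newblock Generalized ham-sandwich cuts for well separated point sets.
\newblock In {\em Proc.\ 20th Canadian Conference on Computational
Geometry}, 2008.

\bibitem[Wel92]{Wel}
Emo Welzl.
\newblock On spanning trees with low crossing numbers.
\newblock In {\em Data Structures and Efficient Algorithms}, Lecture Notes
in Computer Science 594, pages 233--249, 1992.

\end{thebibliography}

\end{document}
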